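# The critical exponent for the semilinear wave equation on the lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly for which $p$ small, finitely supported data give global solutions of $u_{tt}-\Delta u=|u|^p$ on $\mathbb Z^d$ when $d=2,3,4$. The ranges are $p>7/2$, $p\ge 1+\sqrt2$ and $p>2$. For $d\ge5$ we prove blow-up for $p<1+4/d$, which goes beyond the Strauss exponent. For the inequality $u_{tt}-\Delta u\ge|u|^p$ we find the critical exponent in every dimension.

## 1. Introduction

Let $d\ge2$, $p>1$, $\Delta u(x)=\sum_{|y-x|=1}(u(y)-u(x))$ on $\mathbb Z^d$, and $\Box=\partial_t^2-\Delta$. We study

$$\Box u=|u|^p \quad\text{(E)}\qquad\text{and}\qquad \Box u\ge|u|^p\quad\text{(I)}$$

with $(u,u_t)|_{t=0}=(\varepsilon f,\varepsilon g)$, where $\varepsilon>0$ and $f,g$ are real and finitely supported.

Equation (E) is an ODE in $\ell^2$, whose solution continues as long as $\|u\|_\infty$ stays bounded. A *global solution* of (I) means a very weak solution in the sense of [MPS] (see (3.1)) with $\int_0^T\sum_x e^{-\kappa|x|}|u|\,dt<\infty$ for all $T,\kappa>0$. In the nonexistence range of [MPS], one value of $\kappa$ suffices by their Lemma 5.3.

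**Known results.** On $\mathbb R^d$ the critical exponent of (E) is the Strauss exponent $p_S(d)$, the positive root of $(d-1)p^2-(d+1)p-2=0$, and blow-up also occurs at $p=p_S(d)$. This is due to John, Glassey, Sideris, Schaeffer, Georgiev–Lindblad–Sogge, Yordanov–Zhang and Zhou; see [GLS, YZ].

On $\mathbb Z^d$, Monticelli, Punzo and Somaglia [MPS] proved nonexistence for (I) when $\sum g\ge0$ and $p\le\frac{d+1}{d-1}$, which is Kato's exponent. They allow more general data, and cover all $p$ when $d=1$.

Global existence has been derived from the sharp $\ell^\infty$ decay estimates of Schultz [S] and Bi–Cheng–Hua [BCH], which You–Zhan [YoZ] recently extended to all dimensions. Wang [W, Theorem 1.17] obtains it for $2\le d\le5$ and $p\ge1+2/\beta_d+2/d$, where $\beta_d$ is the dispersive decay rate. For $d=2,3,4$ these thresholds exceed $4$, $3$ and $2.8$. To my knowledge, no critical exponent was known for any $d\ge2$.

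**New results.** Put

$$\mathcal P_2=(1,\tfrac72],\qquad \mathcal P_3=(1,1+\sqrt2),\qquad \mathcal P_4=(1,2],\qquad \mathcal P_d=(1,1+\tfrac4d)\quad(d\ge5).$$

**Theorem 1.**

(a) Let $p\in\mathcal P_d$, $(f,g)\neq0$ and $\sum g\ge0$. The solution of (E) blows up in finite time, for every $\varepsilon$ if $d\le6$ and for every small $\varepsilon$ if $d\ge7$.

(b) Let $d\le4$ and $p\notin\mathcal P_d$. For any $f,g$, the solution of (E) is global when $\varepsilon$ is small.

Thus the Euclidean classification survives only for $d=4$:

- For $d=2$ the exponent drops, since $7/2<p_S(2)\approx3.56$.
- For $d=3$ the exponent is $p_S(3)$, but small solutions at the critical power are global.
- For $d\ge5$ the exponent rises, since $1+4/d>p_S(d)$.

Put $\mathcal Q_d=\mathcal P_d$ for $d\le6$ and $\mathcal Q_d=(1,\frac{d-1}{d-3})$ for $d\ge6$. The two definitions agree at $d=6$.

**Theorem 2.**

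(a) If $p\in\mathcal Q_d$ and $\sum g\ge0$, every global solution of (I) vanishes.

(b) Let $p\notin\mathcal Q_d$, with $p\ne\frac{d-1}{d-3}$ if $d\ge6$. For any $(f,g)\neq0$ and small $\varepsilon$, (I) has a global classical solution.

So for finitely supported data the critical exponent of (I) is $\frac72,\ 1+\sqrt2,\ 2,\ \frac95$ for $d=2,3,4,5$, and $\frac{d-1}{d-3}$ for $d\ge6$. It always exceeds Kato's.

**What remains open.** I do not settle (I) at $p=\frac{d-1}{d-3}$ for $d\ge6$, nor the exact exponent of (E) for $d\ge5$. The latter lies in $[1+\frac4d,1+\frac4{d-2}]$, because energy conservation and the Sobolev inequality give small global solutions for $p\ge\frac{d+2}{d-2}$.

**Ideas.** A lattice wave of wavelength $R$ behaves like a Euclidean wave until time $R^3$, and then also disperses radially. This yields an inequality between the masses of the source at scales $R$ and $R^3$.

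The blow-up proof uses test functions as in [MPS, YZ], the device of Pólya peaks, and Levine's concavity argument [L]. A related two-scale recursion for strongly damped waves appears in Chen [C]. The weights in the existence proof are modelled on [GLS]. A further ingredient is an $\ell^4$ decay estimate at the nondegenerate rate, up to logarithms. Its proof starts from the factorization also used in [YoZ].

**Notation.** Let $\omega(\xi)^2=\sum_j(2-2\cos\xi_j)$ and

$$U(t)=e^{-it\omega(D)},\qquad G(t)=\frac{\sin t\omega(D)}{\omega(D)},\qquad \mathcal GF(t)=\int_0^tG(t-s)F(s)\,ds.$$

We identify multipliers with their kernels. For $z=(t,x)$ put $|z|=t+|x|$. Write $x^\circ=x/|x|$, an arbitrary unit vector if $x=0$. Fix a smooth $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The exponent $N$ is arbitrarily large. Auxiliary symbols are local to each section.

## 2. Linear estimates

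For $A\in C_c^\infty(\mathbb R^d\setminus0)$ and $t\ge0$ put

$$K_\lambda(t,x)=\int e^{i(x\cdot\xi-t\omega(\xi))}A(\xi/\lambda)\,d\xi,\qquad W=W_\lambda(t)=\lambda^{-1}+\lambda^2t,\qquad V=(t+\lambda^{-1})^{d-1}W.$$

**Lemma 1.** For $0<\lambda\le\lambda_0$ and $1\le r\le\infty$,

$$|K_\lambda(t,x)|\lesssim\lambda^{d/2}V^{-1/2}\Big(1+\frac{|t-|x||}{W}\Big)^{-N},\qquad \|K_\lambda(t)\|_r\lesssim\lambda^{d/2}V^{1/r-1/2}.$$

Also $|K_\lambda|\lesssim\lambda^d(1+\lambda|x|)^{-N}$ for $|x|\ge2t$. Here $\lambda_0$ depends only on an annulus containing $\operatorname{supp}A$. The constants depend also on finitely many derivatives of $A$.

*Proof.* If $\lambda t\le1$ or $|x|/t\notin(\frac12,2)$, integration by parts gives the bound $\lambda^d(1+\lambda t+\lambda|x|)^{-N}$, which suffices.

Otherwise write $\xi=\lambda\varrho\theta$ with $|\theta|=1$. Then
$$\omega=\lambda\varrho-\tfrac1{24}\lambda^3\varrho^3\sum\theta_j^4+O(\lambda^5)$$
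in $C^\infty$. The phase has two nondegenerate critical points in $\theta$, near $\pm x^\circ$. Stationary phase with parameters gives

$$K_\lambda=\lambda^d(\lambda t)^{-\frac{d-1}2}\sum_\pm\int e^{i\lambda\varrho(\pm|x|-t)+i\lambda^3t\,b_\pm(\varrho)}a_\pm(\varrho)\,d\varrho .$$

The $a_\pm$ are bounded in $C_c^\infty(0,\infty)$, and $b_\pm=\frac{\varrho^3}{24}\sum(x_j^\circ)^4+O(\lambda^2)$ in $C^\infty$. Since $b_\pm''\gtrsim1$, van der Corput's lemma bounds the integrals by $C(\lambda W)^{-1/2}$. If $|t-|x||\gg W$, integration by parts bounds them by $C(\lambda|t-|x||)^{-N}$. This proves the pointwise bound, and summation gives the norm bound. ∎

Let $U_{\rm hi}(t)=U(t)a_0(D)$, where $a_0\in C^\infty(\mathbb T^d)$ vanishes near $0$. Define the flux norm

$$\operatorname{Fl}(w)^2=\sup_\varpi\int\sum_y|w(s,y)|^2\,1_{\{|s-\varpi(y)|\le1\}}\,ds,$$

where $\varpi$ ranges over the $1$-Lipschitz functions on $\mathbb R^d$.

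**Lemma 2.**

(i) $\operatorname{Fl}(U_{\rm hi}(\cdot)h)\lesssim\|h\|_2$.

(ii) $\|U_{\rm hi}(t,\cdot)\|_4\lesssim(1+t)^{-d/4}\log^C(2+t)$.

*Proof.* (i) Two points of a slab $|s-\varpi(y)|\le1$ satisfy $|y-y'|\ge|s-s'|-2$. On $\operatorname{supp}a_0$ we have $|\nabla\omega|\le1-c$. So the $TT^*$ kernel on the slab is $O((1+|s-s'|+|y-y'|)^{-N})$, and Schur's test applies.

(ii) Take $t$ large. Smooth multipliers are bounded on $\ell^4$, so we may assume $a_0=a(\omega^2)$ with $a\in C_c^\infty(0,\infty)$. Fourier inversion and stationary phase give, uniformly in $E\ge0$,

$$e^{-it\sqrt E}a(E)=t^{-1/2}\int e^{-it^2/(4\tau)-i\tau E}a_t(\tau/t)\,d\tau+O(t^{-N}),$$

with $a_t$ bounded in $C_c^\infty(0,\infty)$. The error contributes $O(t^{-N})$ in $\ell^2$, hence in $\ell^4$.

Partition each circle $\xi_j\in\mathbb T$ by $O(\log t)$ smooth bumps $\chi_j$, adapted to arcs of length $\sim h_j\ge t^{-1/3}$. On each arc, slightly enlarged, either $|\cos\xi_j|\sim h_j$, or $|\cos\xi_j|\lesssim h_j=t^{-1/3}$. Regard the arcs as intervals in $\mathbb R$. The resulting pieces of the kernel are

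$$K(x)=t^{-1/2}\int e^{-it^2/(4\tau)-2id\tau}a_t(\tau/t)\prod_jB_j\,d\tau,\qquad B_j=\int e^{i(x_j\xi+2\tau\cos\xi)}\chi_j(\xi)\,d\xi .$$

Each $K$ is band-limited, so its $\ell^4$ norm is controlled by its $L^4(\mathbb R^d)$ norm. It suffices to show $\int|K|^4dx\lesssim t^{-d}\log t$.

Put $Q=\prod(th_j)^{-1/2}$. By Plancherel, $\int|K|^2\lesssim\prod h_j$. Hence the set where $|K|\lesssim Q$ contributes $O(t^{-d})$.

*Case 1: some $h_j\le t^{-1/4}$.* For every $i$ we have $|B_i|\lesssim(th_i)^{-1/2}$, by van der Corput's lemma or trivially. When $||x_j|-2\tau|\gg th_j^2$, integration by parts gives $|B_j|\lesssim h_j(h_j||x_j|-2\tau|)^{-2}$. So $\int|B_j|\,d\tau\lesssim(th_j)^{-1/2}th_j^2$, and $|K|\lesssim t^{1/2}h_j^2Q\le Q$ everywhere.

*Case 2: all $h_j>t^{-1/4}$.* Rescale each arc to unit length and apply stationary phase, with large parameter $th_j^3\ge t^{1/4}$. This gives

$$B_j=(th_j)^{-1/2}e^{i(x_j\xi_j+2\tau\cos\xi_j)}b_j+O((t+|x_j|)^{-N}),\qquad 2\tau\sin\xi_j=x_j .$$

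The amplitude $b_j$ vanishes unless $\xi_j$ lies in the arc. It is bounded and has bounded variation in $\tau$, because $\xi_j$ is monotone in $\tau$. Up to an error that is $O(t^{-N})$ in $L^4\cap L^\infty$,

$$|K(x)|\lesssim t^{-1/2}Q\,\mathcal I(x),\qquad \mathcal I(x)=\sup_J\Big|\int_Je^{i\Psi}d\tau\Big|.$$

Here $J$ ranges over intervals of $\tau\sim t$ on which all $\xi_j$ lie in their arcs, and $\Psi$ is the total phase. Using $\partial_\tau\xi_j=-\tau^{-1}\tan\xi_j$ we compute

$$\Psi'=\frac{t^2}{4\tau^2}-\omega(\xi)^2,\qquad \tau\Psi''+2\Psi'=2\mathcal D(\xi),\qquad \mathcal D(\xi)=\sum_j\frac{(1-\cos\xi_j)^2}{\cos\xi_j}.\tag{2.1}$$

The function $\Psi'$ is algebraic in $\tau$ of bounded degree, so it has $O(1)$ intervals of monotonicity.

Let $\varrho_0\le\varrho\lesssim t$, where $\varrho_0$ is a large constant. The set $\{|\Psi'|>1/\varrho\}$ contributes $O(\varrho)$ to $\mathcal I$, by the first derivative test. On its complement $\int|\Psi''|\lesssim1/\varrho$, so there $|\Psi''|>\varrho^{-2}$ only on a set of measure $O(\varrho)$. Thus, for a large constant $C$, the inequality $\mathcal I(x)\ge C\varrho$ implies that

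$$E_\varrho(x)=\{\tau:\ |\Psi'|\le\varrho^{-1},\ |\Psi''|\le\varrho^{-2}\}$$

has measure at least $\varrho$.

To bound $\int|E_\varrho(x)|\,dx$, change variables from $x$ to $\xi$ at fixed $\tau$. The Jacobian is $\sim\prod th_j$. By (2.1), for fixed $\xi$ the variable $\tau$ lies in a set of measure $O(t/\varrho)$. Moreover $\omega(\xi)\gtrsim1$ and $|\mathcal D(\xi)|\lesssim t/\varrho^2$.

We claim that the set $\{\omega\gtrsim1,\ |\mathcal D|\le\sigma\}$ has measure $O(\sigma\prod h_j)$ in our box. This is trivial for $\sigma\ge1$. For $\sigma<1$, some $|\sin\xi_j|\gtrsim1$ at each point of the set, since $\mathcal D\le-4$ on $\{0,\pi\}^d\setminus\{0\}$. There
$$|\partial_j\mathcal D|=|\sin\xi_j|^3/\cos^2\xi_j\gtrsim h_j^{-2},$$
and the claim follows by integrating in $\xi_j$ first.

Consequently $|\{\mathcal I\ge C\varrho\}|\lesssim\varrho^{-4}t^{d+2}\prod h_j^2$. Summing over dyadic $\varrho$ and multiplying by $t^{-2}Q^4$ gives $O(t^{-d}\log t)$. Where $\mathcal I\le C\varrho_0$ we have $|K|\lesssim Q$. ∎

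The next lemma replaces finite speed of propagation.

**Lemma 3.** Let $u$ solve (E) on $[0,t_1]$ and let $a,\kappa\in(0,1]$. Suppose $\int_0^t\|u\|_\infty^{p-1}ds\le a^2(1+t)$ for $t\le t_1$. Then

$$|u(t,x)|\le C_{a,f,g}\,\varepsilon\exp\big(-\kappa|x|+(2\sinh\tfrac\kappa2+2a)t\big).$$

*Proof.* Let $|\vartheta|=\kappa$ and $\Omega=2\sinh\frac\kappa2$. We have $\omega^2=\zeta\cdot\zeta$ with $\zeta_j=2\sin(\xi_j/2)$, and $|\operatorname{Im}\sqrt{\zeta\cdot\zeta}|\le|\operatorname{Im}\zeta|$ for complex $\zeta$. Hence $|\operatorname{Im}\omega(\xi+i\vartheta)|\le\Omega$.

In the norm $\|e^{\vartheta\cdot x}\,\cdot\,\|_2$, the operators $\cos t\omega(D)$ and $G(t)$ are therefore bounded by $e^{\Omega t}$ and $te^{\Omega t}\le a^{-1}e^{(\Omega+a)t}$. This norm of $u$ is finite, since $u$ solves a linear equation with bounded potential. So $Y(t)=e^{-(\Omega+a)t}\|e^{\vartheta\cdot x}u(t)\|_2$ satisfies
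$$Y(t)\le C\varepsilon+a^{-1}\int_0^t\|u\|_\infty^{p-1}Y\,ds.$$
Apply Gronwall's inequality and take $\vartheta=\kappa x^\circ$. ∎

## 3. Nonexistence

We prove Theorems 1(a) and 2(a) together. Suppose that $u\not\equiv0$ is global, in one of two settings:

- **(A)** $u$ solves (I) and $p\in\mathcal Q_d$.
- **(B)** $u$ solves (E), $d\ge7$, $p\in\mathcal P_d$ and $\varepsilon$ is small.

### 3.1. The mass of the source

Being a very weak solution means that there is a Radon measure $\nu\ge|u|^p$ on $[0,\infty)\times\mathbb Z^d$ such that

$$\int\varphi\,d\nu+\varepsilon\sum_x\big(g\varphi-f\varphi_t\big)(0,x)=\int_0^\infty\sum_xu\,\Box\varphi\,dt\tag{3.1}$$

for all compactly supported $\varphi$ that are $C^2$ in $t$. Put

$$M(R)=\nu\{|z|\le R\},\qquad m_*=d-1-\frac2{p-1}.$$

By truncation in $x$, (3.1) holds for $\varphi=\eta(t/R)^{2p'}\exp(-\sqrt{1+|x|^2/R^2})$. Young's inequality gives
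$$|u\Box\varphi|\le\tfrac12|u|^p\varphi+CR^{-2p'}e^{-|x|/R}1_{t\le2R}.$$
The data term is at least $-CR^{-2}$. Thus $M(R)\lesssim R^{m_*}+R^{-2}$. As $\nu\ne0$,

$$m_*\ge0,\qquad M(R)\lesssim R^{m_*},\qquad m:=\limsup_{R\to\infty}\frac{\log M(R)}{\log R}\in[0,m_*].\tag{3.2}$$

In particular, (3.1) extends to test functions with bounded time support and rapid decay in $x$.

Our ranges of $p$ allow us to fix $m_*<b<b_1<\frac{d-1}2$, with $b_1<2$ in setting (A). Call $R$ *good* if $M(KR)\le K^bM(R)$ for all $K\ge1$. For good $R$, dyadic summation gives

$$\int(1+|z|/R)^{-b_1}d\nu\le C_1M(R),\qquad C_1=C_1(b,b_1)\ge1.\tag{3.3}$$

The function $M(R)/R^b$ is upper semicontinuous and tends to $0$. It therefore attains its maximum on any interval $[R_0,\infty)$, and a maximizer is good. Hence:

$$\text{if }\theta\le b\text{ and }M(R_0)\ge R_0^\theta,\text{ then some good }R\ge R_0\text{ has }M(R)\ge R^\theta.\tag{3.4}$$

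### 3.2. Propagation speed in setting (B)

We show that for each $\delta_0>0$ and all small $\varepsilon$,

$$\nu\{|x|\ge(1+\delta_0)t\}<\infty.\tag{3.5}$$

Write $\|\nabla u\|_2^2=-\langle\Delta u,u\rangle$. The conserved energy $E=\frac12\|u_t\|_2^2+\frac12\|\nabla u\|_2^2-\frac1{p+1}\sum|u|^pu$ satisfies $0<E\lesssim\varepsilon^2$. For $Y=\|u\|_2$,

$$(Y^2)''=(p+3)\|u_t\|_2^2+(p-1)\|\nabla u\|_2^2-2(p+1)E.\tag{3.6}$$

So $2YY''\ge(p+1)(Y'^2-2E)$ where $Y>0$. If $Y'>\sqrt{2E}$ at some such time, then $(Y'^2-2E)Y^{-p-1}$ is nondecreasing afterwards. This gives $Y'\gtrsim Y^{(p+1)/2}$ and blow-up.

Therefore $Y'\le\sqrt{2E}$, and $(Y^2)'\lesssim\varepsilon^2(1+t)$. Integrating (3.6) gives $\int_0^t\|\nabla u\|_2^2\lesssim\varepsilon^2(1+t)$. The Sobolev inequality gives $\|u\|_\infty\lesssim\|\nabla u\|_2$, so by Hölder's inequality
$$\int_0^t\|u\|_\infty^{p-1}\lesssim\varepsilon^{p-1}(1+t).$$
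Lemma 3, with $\kappa$ small and then $\varepsilon$ small, proves (3.5).

### 3.3. A positive source must radiate

**Lemma 4.** There is $A\in C_c^\infty(\mathbb R^d\setminus0)$ such that $\Phi_R=R^d\operatorname{Re}K_{1/R}$ and $\Psi_{R,T}=\Box(\eta(t/T)\Phi_R)$ satisfy

$$M(R)\lesssim\int_T^{2T}\sum_{|x|\le6T}u\,\Psi_{R,T}\,dt$$

for all large good $R$ and all $T\ge R^2$.

*Proof.* For a real Schwartz function $h$, consider the Euclidean wave

$$\phi(s,y)=\int_{S^{d-1}}h(s-y\cdot\theta)\,d\theta=\operatorname{Re}\int e^{i(y\cdot\zeta-s|\zeta|)}\frac{\hat h(-|\zeta|)}{\pi|\zeta|^{d-1}}\,d\zeta,\qquad s\ge0 .$$

We choose $h$ so that $\hat h$ vanishes to order at least $k$ at $0$, where $k+1>b_1$.

*Setting (A), $d=2$.* Take $h(\sigma)=e^{-\sigma^2}$ and $k=0$. Then $\phi>0$.

*Setting (A), $d\ge3$.* Take $h(\sigma)=(\sigma+1)e^{-(\sigma+1)^2}$ and $k=1$. Clearly $\phi(s,0)>0$. For $y\neq0$, the density $w_y$ of $y\cdot\theta$ is even, compactly supported and nonincreasing on $[0,\infty)$. Hence
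$$\phi(s,y)=\int_0^\infty\sigma e^{-\sigma^2}\big[w_y(s+1-\sigma)-w_y(s+1+\sigma)\big]d\sigma>0.$$

*Setting (B).* Take $k=d$ and $h\in C_c^\infty$ with $h>0$ on $[-1,1]$ and $h\ge0$ on $[-3,\infty)$. The moments can be cancelled by a function supported in $(-5,-4)$. Then $\phi\ge0$ for $|y|\le s+3$.

In all cases $c_0=\min_{|z|\le1}\phi>0$. Put $\epsilon_1=c_0/(8C_1)$.

By the classical dispersive estimate, the part of $\phi$ at dyadic frequency $\mu$ is bounded by
$$C\min(\mu^{k+1},\mu^{-N})(1+\mu|z|)^{-(d-1)/2}.$$
These parts are summable in the norm $\sup(1+|z|)^{b_1}|\cdot|$. In setting (B) they also give $|\phi|\lesssim(1+|z|)^{-(d-1)/2}$.

Let $A$ be the amplitude of a long finite partial sum. As $R\to\infty$, $\Phi_R(Rz)$ converges locally uniformly to that partial sum. It is $O((1+|z|)^{-(d-1)/2})$ uniformly in $R$, by Lemma 1. So we can choose $A$ such that, for large $R$,

$$|\Phi_R(z)-\phi(z/R)|\le\epsilon_1(1+|z|/R)^{-b_1}.$$

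In setting (B) we must also bound the negative part of $\phi(z/R)$. It lives where $|x|>t+3R$. The portion of this set with $|x|\ge(1+\delta_0)t$ has $\nu$-measure $o(1)$ as $R\to\infty$, by (3.5). On the rest $t\ge3R/\delta_0$, so $|\phi(z/R)|\le\epsilon_1(1+|z|/R)^{-b_1}$ if $\delta_0=\delta_0(d,p)$ is small.

In both settings, (3.3) now gives $\int\eta(t/T)\Phi_R\,d\nu\ge\frac12c_0M(R)$ for large good $R$. The data term in (3.1) equals $\varepsilon\Phi_R(0,0)\sum g+O(1/R)$, which is at least $-C/R$.

Finally, $\Box\Phi_R=0$, so
$$\Psi_{R,T}=2T^{-1}\eta'(t/T)\,\partial_t\Phi_R+T^{-2}\eta''(t/T)\,\Phi_R.$$
This is supported in $T\le t\le2T$. For $|x|>6T\ge6R^2$ it is $O(|x|^{-N})$, so that region contributes $o(1)$ by (3.2). ∎

### 3.4. Conclusion

By Lemma 1, $\|\Psi_{R,T}(t)\|_{p'}\lesssim T^{-1}R^{d/2-1}V^{1/2-1/p}$ with $V=T^{d-1}(R+T/R^2)$. Lemma 4 and Hölder's inequality give

$$M(8T)-M(T)\gtrsim M(R)^p\,T\,R^{-p(d-2)/2}\,V^{1-p/2}.$$

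First fix $R$ and let $T\to\infty$. Then instead take $T=R^3$. We obtain

$$M(T)\gtrsim T^{1+d-dp/2}\qquad\text{for all large }T,\tag{3.7}$$

$$M(8R^3)-M(R^3)\ge c\,M(R)^pR^{3d+1-2p(d-1)}\qquad\text{for large good }R.\tag{3.8}$$

Applying (3.4) with $\theta\uparrow m$ in (3.8) yields

$$(3-p)m\ge3d+1-2p(d-1).\tag{3.9}$$

**Case $d\ge4$, $p<1+4/d$.** Here $1+d-dp/2>m_*$, so (3.7) contradicts (3.2).

**Case $d=4$, $p=2$.** By (3.2) and (3.7), $M(R)\sim R$. Choose large good $R_1,\dots,R_n$ so far apart that the $\Phi_{R_j}$ have disjoint Fourier supports. For large $T$, orthogonality gives $\|\sum_jR_j^{-1}\Psi_{R_j,T}(t)\|_2\lesssim\sqrt n/T$. By Lemma 4,
$$n\lesssim\sum_jM(R_j)/R_j\lesssim M(8T)^{1/2}T^{-1/2}\sqrt n\lesssim\sqrt n.$$
This is false for large $n$.

**Case $d=3$.** Since $p<3$, (3.9) gives $(3-p)\frac{2p-4}{p-1}\ge10-4p$. This is $p^2-2p-1\ge0$, which contradicts $p<1+\sqrt2$.

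**Case $d=2$.** The condition $m_*\ge0$ gives $p\ge3$. Then (3.9) and $p\le7/2$ force $p=7/2$ and $m=0$. Now (3.8) reads $M(8R^3)-M(R^3)\ge cM(R)^{7/2}$, so $M\to\infty$.

Choose a large $R_0$ with $cM(R_0)^{1/2}\ge8$, and $\theta\in(0,b)$ with $M(R_0)\ge R_0^\theta$. For $R$ as in (3.4),
$$M(8R^3)\ge8M(R)^3\ge(8R^3)^\theta.$$
Iterating gives $m\ge\theta>0$, a contradiction.

This proves Theorems 1(a) and 2(a). ∎

## 4. Global existence

Let $\chi$ be a real radial cutoff of Gevrey class 2, meaning $|\partial^\alpha\chi|\le C^{|\alpha|+1}\alpha!^2$. Take it equal to $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Put

$$P_{\rm lo}=\chi(D/\lambda_0),\qquad P_{\rm hi}=1-P_{\rm lo},\qquad A_\lambda(\zeta)=\frac{\lambda(\chi(\zeta)-\chi(2\zeta))}{\omega(\lambda\zeta)},\qquad U_\lambda=U\,A_\lambda(D/\lambda).$$

On real functions,
$$P_{\rm lo}G=-\sum_\lambda\lambda^{-1}\operatorname{Im}U_\lambda,\qquad P_{\rm hi}G=-\operatorname{Im}U_{\rm hi},$$
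where $\lambda=2^{-j}\lambda_0$, $j\ge0$, and $a_0=(1-\chi(\xi/\lambda_0))/\omega$. With $u_*=\eta(t)(f+tg)$, which has compact support,

$$u=\varepsilon u_*+\mathcal G\big(|u|^p-\varepsilon\Box u_*\big).\tag{4.1}$$

### 4.1. Dimension two

As $\lambda$ varies, $W\gtrsim(1+t)^{1/3}$ takes each dyadic size $O(1)$ times. Lemma 1 therefore gives
$$\|P_{\rm lo}G(t)\|_{7/2}\lesssim\sum_\lambda V^{-3/14}\lesssim(1+t)^{-2/7}.$$
Interpolating Lemma 2(ii) with the $\ell^2$ bound gives $\|P_{\rm hi}G(t)\|_{7/2}\lesssim(1+t)^{-3/7}\log^C(2+t)$.

Let $B=\sup_{t\le t_1}(1+t)^{2/7}\|u(t)\|_{7/2}$. For $p>7/2$, the bound $\||u(s)|^p\|_1\le B^p(1+s)^{-2p/7}$ is integrable. So (4.1) gives $B\lesssim\varepsilon+B^p$, uniformly in $t_1$. A continuity argument proves global existence.

### 4.2. Dimensions three and four: the main estimate

Let $p_0=1+\sqrt2$ if $d=3$, and $p_0=2$ if $d=4$. Put

$$q=p_0+1,\qquad\delta=\tfrac12-\tfrac1q,\qquad\gamma=\tfrac1{p_0q},\qquad \tfrac1r=\tfrac12-\tfrac1{d+4},\qquad\tfrac1a=\tfrac12+\tfrac2{d+4},\qquad\beta=\tfrac d{d+4}.$$

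In both dimensions one checks that

$$(d-1)\delta=\tfrac1{p_0}\le\beta\le\tfrac12,\qquad \gamma=d\delta-\tfrac12\le\delta,\qquad d\delta\le\tfrac1{q'},$$

$$\tfrac r{p_0}\le a\le q',\qquad \tfrac{d-1}q\le\tfrac d{a'},\qquad d\big(\tfrac{p_0}r-\tfrac1{q'}\big)\ge\tfrac1q .$$

Interpolating Lemma 2(ii) with the $\ell^2$ bound gives

$$\|U_{\rm hi}(t)\|_{\ell^a\to\ell^r}\lesssim(1+t)^{-\beta}\log^C(2+t).\tag{4.2}$$

Define
$$\rho(t,x)=1+|t-|x||,\qquad \mathcal N_t(h)=\|\rho(t,\cdot)^\gamma P_{\rm lo}h\|_q+\|P_{\rm hi}h\|_r.$$

Fix $t\ge0$ and put $T=t+T_0$, with $T_0$ a large constant. Write $X\lessapprox Y$ for $X\le C(\log T)^CY$, where the exponent depends only on $d$. Call a quantity *negligible* if it is $O(T^{-N})$ for every $N$.

**Proposition 5.** Let $F$ be real. In (ii) and (iii), assume that $F$ is supported in $s+|y|\le S$, where $1\le S\le20T$.

(i) $\mathcal N_t(\mathcal GF(t))\lessapprox T^{-\beta}\int_0^t\sum_y(1+s+|y|)|F|\,ds$.

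(ii) If $\|\rho^{1/q}F(s)\|_{q'}\le1/S$ for all $s$, then $\mathcal N_t(\mathcal GF(t))\lessapprox T^{-1/p_0}$.

(iii) If $|F|\le|w|^{p_0}$, where $\|w(s)\|_r\le S^{-1/p_0}$ for all $s$ and $\operatorname{Fl}(w)\le\Lambda$ with $\Lambda\ge1$, then $\mathcal N_t(\mathcal GF(t))\lessapprox\Lambda T^{-1/p_0}$.

The proof uses the fact that a wave which ends up deep inside the light cone must have crossed the cone quickly. We establish this first.

### 4.3. A transversality estimate

In §§4.3–4.4 put
$$\Gamma=\log^3T,\qquad W=W_\lambda(T),\qquad X_L=\{x:|x|\le T^2,\ L\le\rho(t,x)<2L\}.$$
In this subsection $T^{-20}\le\lambda\le\lambda_0$.

Let $b$ be a compactly supported Gevrey-2 function, and let $\phi$ be real and analytic near its support. Then

$$\Big|\int e^{i(X\cdot\zeta+Y\phi(\zeta))}b(\zeta)\,d\zeta\Big|\lesssim\exp\big(-c\sqrt{|X|/(1+|Y|)}\big).$$

Indeed, Cauchy's estimates on discs of radius $c/(1+|Y|)$ bound the derivatives of order $n$ of $be^{iY\phi}$ by $C^{n+1}n!^2(1+|Y|)^n$. Integrate by parts $n$ times and optimize $n$. In particular, the integral is negligible if $|X|\gtrsim\Gamma(1+|Y|)$.

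For $T^{-C}\le\alpha\le\frac14$, take a maximal $\alpha$-separated set of unit vectors $e$. Take a partition of unity $\chi_e(\xi^\circ)$ supported in $|\xi^\circ-e|\le2\alpha$ and uniformly Gevrey at scale $\alpha$. Put $U_{\lambda,e}=U_\lambda\chi_e(D)$.

For $0\le\tau\le T$, the kernel $U_{\lambda,e}(\tau,x)$ is negligible unless both

$$|\tau-x\cdot e|+\alpha|x^\perp|\le\Gamma\big(\lambda^{-1}+(\alpha^2+\lambda^2)\tau\big),\tag{4.3}$$

$$|\tau-x\cdot\theta|\le\Gamma W\quad\text{for some unit }\theta\text{ with }|\theta-e|\le2\alpha.\tag{4.4}$$

Here $x^\perp$ is the component orthogonal to $e$. For (4.3), substitute $\xi=\lambda(\zeta_1e+\alpha\zeta')$ with $\zeta'\perp e$. Then $\omega-\xi\cdot e=\lambda(\alpha^2+\lambda^2)\phi(\zeta)$ with $\phi$ uniformly analytic. For (4.4), apply the same bound to the radial integral, using $\omega-|\xi|=O(\lambda^3)$. Both statements persist if the amplitude is squared.

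Taking $\alpha^2=\min(W/\tau,\frac1{16})$ in (4.3) and summing over $e$ shows that

$$U_\lambda(\tau,x)\text{ is negligible unless }|\tau-|x||\lesssim\Gamma^2W.\tag{4.5}$$

**Lemma 6.** Let $L,L'\ge1$ and $1\le S\le20T$. Let $F$ be supported in $\{s+|y|\le S,\ \rho(s,y)\le L'\}$. Then

$$\Big\|\int_0^tU_\lambda(t-s)F(s)\,ds\Big\|_{\ell^2(X_L)}^2\lessapprox S\lambda L'\min(1,W/L)\,\|F\|_{L^2\ell^2}^2 .$$

*Proof.* A ball of radius $\varrho\ge1$ contains $O(\varrho^{d-1}L')$ points of the shell $\rho(s,\cdot)\le L'$. By Schur's test, any $h$ supported in this shell satisfies

$$\|\hat h\|^2_{L^2(|\xi|\le2\lambda)}\lesssim\min(1,\lambda L')\|h\|_2^2.\tag{4.6}$$

Cauchy–Schwarz in $s$ now gives the bound $S\min(1,\lambda L')\|F\|^2$. Since $\lambda W\ge1$, this suffices if $L\le\Gamma^5(W+L')$.

Assume then that $L>\Gamma^5(W+L')$. By (4.5), the contribution is negligible if $|x|>t$ or $L\ge8S$. So we may assume $|x|\le t-L/2$ and $L<8S$. Put

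$$\theta_0=\tfrac14(L/S)^{1/2},\qquad\alpha=\theta_0/\Gamma^2,\qquad F_e=F\,1_{\{|y^\circ-e|\ge\theta_0\}}.$$

Then $\alpha\ge\lambda$, because $L\ge\Gamma^5\lambda^2T$.

*Removing the tangential part.* On the support of $F-F_e$, for $|\theta-e|\le2\alpha$, we have $s-y\cdot\theta\le L'+2S\theta_0^2\le L/4$. On the other hand $t-x\cdot\theta\ge L/2$. So (4.4) fails for $(t-s,x-y)$. Up to a negligible error we may replace $U_\lambda F$ by $\sum_eU_{\lambda,e}F_e$. By Plancherel, it remains to bound

$$\sum_e\iint\big\langle U_{\lambda,e}(t-s)F_e(s),\,U_{\lambda,e}(t-s')F_e(s')\big\rangle\,ds\,ds'.\tag{4.7}$$

*Orthogonality in time.* Let $(s,y)$ and $(s',y')$ lie in $\operatorname{supp}F_e$, with $\sigma=s'-s\ge0$. The kernel in (4.7) is negligible unless $(\sigma,y'-y)$ satisfies (4.3). In that case, with $\vartheta=|y'^\circ-e|\ge\theta_0$,

$$\sigma-2L'\le|y'|-|y|\le y'^\circ\cdot(y'-y)\le\Big(1-\frac{\vartheta^2}2\Big)\sigma+\frac\vartheta\alpha\,\Gamma\big(\lambda^{-1}+2\alpha^2\sigma\big).$$

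Since $\Gamma\alpha\le\vartheta/8$, this forces $\sigma\lessapprox S(L'+\lambda^{-1})/L$.

The supports of the functions $F-F_e$ overlap $\lessapprox1$ times. Applying (4.6) to $F$ and to each $F-F_e$ gives
$$\sum_e\|U_{\lambda,e}(0)F_e(s)\|_2^2\lessapprox\min(1,\lambda L')\|F(s)\|_2^2.$$
Hence (4.7) is $\lessapprox(SL'/L)\|F\|^2$. This suffices because $\lambda W\ge1$. ∎

### 4.4. Proof of Proposition 5

**Part (i).** Lemma 1 and $W_\lambda(\tau)\ge\lambda^2(1+\tau)$ give

$$\|\rho(\tau,\cdot)^\gamma P_{\rm lo}G(\tau)\|_q\lesssim\sum_\lambda\lambda^{d/2-1-2(\delta-\gamma)}(1+\tau)^{-1/2}\lesssim(1+\tau)^{-1/2}.$$

Combine this with (4.2) and Minkowski's inequality. Use $\rho(t,x)\le\rho(t-s,x-y)(1+s+|y|)$ and $T\lesssim(1+t-s)(1+s)$.

For (ii) and (iii), split $[0,\min(S,t)]$ into $O(\log T)$ intervals $I$ on which $1+t-s\sim\tau\le T$. Either $\tau\sim T$ or $S\gtrsim T$, so

$$|I|/S\lesssim\tau/T.\tag{4.8}$$

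It suffices to treat one $I$. In (ii) we also restrict $F$ to one dyadic shell $\rho\sim L'\lesssim S$.

**High frequencies.** In (iii), $\|F(s)\|_a\le\|F(s)\|_{r/p_0}\le1/S$. Then (4.2) and (4.8) give a bound $\lessapprox T^{-\beta}$.

In (ii), consider $F\mapsto\int_IU_{\rm hi}(t-s)F\,ds$ on functions supported in the shell. It maps $L^2\ell^2\to\ell^2$ with norm $O(L'^{1/2})$, by the dual of Lemma 2(i). It maps $L^1\ell^1\to\ell^4$ with norm $\lessapprox\tau^{-d/4}$. So it maps $L^a\ell^a\to\ell^r$ with norm $\lessapprox\tau^{-\beta}L'^{1/a'}$.

The shell has $O(S^{d-1}L')$ points, so
$$\|F(s)\|_a\lesssim(S^{d-1}L')^{1/q-1/a'}L'^{-1/q}S^{-1}.$$
The resulting bound is $\tau^{-\beta}(|I|/S)^{1/a}S^{(d-1)/q-d/a'}\lesssim T^{-\beta}$.

**Low frequencies: reductions.** The region $|x|>T^2$ is negligible, because the derivatives of order $n$ of the symbol of $P_{\rm lo}G$ are $O(T^{n+1})$. The frequencies $\lambda<T^{-20}$ contribute $O(T^{-1})$, because $|U_\lambda|\lesssim\lambda^d$. So it suffices to fix $\lambda\ge T^{-20}$ and a dyadic $L$, and to bound

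$$\mathcal E=L^\gamma\lambda^{-1}\Big\|\int_IU_\lambda(t-s)F(s)\,ds\Big\|_{\ell^q(X_L)}.$$

By Lemma 1, the kernel is $O(D_\tau)$, where $D_\tau=\lambda^{d/2}\tau^{-(d-1)/2}W_\lambda(\tau)^{-1/2}$. The function $\tau^{d/2}D_\tau$ is nondecreasing and $d\delta\le1/q'$. Hence (4.8) gives

$$\lambda^{-1+1/q}D_\tau^{2\delta}(|I|/S)^{1/q'}\lesssim T^{-1/p_0}W^{-\gamma}(\lambda W)^{\gamma-\delta}\le T^{-1/p_0}W^{-\gamma}.\tag{4.9}$$

**Low frequencies in (ii).** Interpolate Lemma 6 with the $L^1\ell^1\to\ell^\infty$ bound $D_\tau$. Since $\|F\|_{L^{q'}(I;\ell^{q'})}\lesssim|I|^{1/q'}S^{-1}L'^{-1/q}$, we get from (4.9)

$$\mathcal E\lessapprox T^{-1/p_0}(L/W)^\gamma\min(1,W/L)^{1/q}\le T^{-1/p_0}.$$

**Low frequencies in (iii).** Bernstein's inequality gives
$$\|U_\lambda(t-s)\|_{\ell^{r/p_0}\to\ell^q}\lesssim\lambda^{d(p_0/r-1/q')}D_\tau^{2\delta}\le\lambda^{1/q}D_\tau^{2\delta}.$$
By (4.9), this settles the case $L\le\Gamma^5W$. If $L>\Gamma^5W$ and $L\ge8S$, the contribution is negligible by (4.5).

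There remains the case $\Gamma^5W<L<8S$, in which $\lambda S\gtrsim1$. Consider
$$\mathcal Th=\int_IU_\lambda(t-s)\big(|w|h\big)(s)\,ds.$$

Cover space-time by unit slabs around the cones $s=t-|x-y|+\text{const}$. Lemma 1 and the flux bound give
$$\int_I\sum_y|U_\lambda(t-s,x-y)|^2|w|^2\,ds\lesssim D_\tau^2W_\lambda(\tau)\Lambda^2.$$
By Cauchy–Schwarz,

$$\|\mathcal T\|_{L^2\ell^2\to\ell^\infty}\lesssim\Lambda\lambda^{d/2}\tau^{-(d-1)/2}.\tag{4.10}$$

Let $\mu=3q/28$ if $d=3$, and $\mu=3/16$ if $d=4$. Then $(d-1)\mu<1$ and

$$\delta+\tfrac2q\big(\tfrac12+\mu-\tfrac1r\big)=\tfrac{p_0-1}r.\tag{4.11}$$

For $1/c=\frac12+\mu$, Lemma 1 and interpolation give
$$\|U_\lambda(s)U_\lambda(s')^*\|_{\ell^c\to\ell^{c'}}\lesssim\lambda^{(d+1)\mu}|s-s'|^{-(d-1)\mu}.$$
Apply the $TT^*$ argument with Schur's test on $I$, and then Hölder's inequality. With $1/n=\frac12+\mu-\frac1r$,

$$\|\mathcal T\|_{L^2\ell^n\to\ell^2}\lesssim\lambda^{(d+1)\mu/2}|I|^{(1-(d-1)\mu)/2}S^{-1/p_0}.\tag{4.12}$$

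Interpolate (4.10) and (4.12) with weights $2\delta$ and $2/q$. By (4.11), this bounds $\mathcal T$ from $L^2\ell^{r/(p_0-1)}$ to $\ell^q$. Apply it to $h=F/|w|$, whose norm is at most $|I|^{1/2}S^{-(p_0-1)/p_0}$. We obtain

$$\mathcal E\lesssim\Lambda S^\gamma\lambda^{e_1}\tau^{-1/p_0}|I|^{e_2}S^{-e_3},$$

where
$$e_1=d\delta-1+\tfrac{(d+1)\mu}q,\qquad e_2=\tfrac12+\tfrac{1-(d-1)\mu}q,\qquad e_3=\tfrac{p_0-1+2/q}{p_0}.$$

Since $e_2\ge1/p_0$, (4.8) gives $\mathcal E\lesssim\Lambda T^{-1/p_0}\lambda^{e_1}S^{\gamma+e_2-e_3}$.

- For $d=3$, $e_1\approx0.050>0$ and $\gamma+e_2-e_3\approx-0.129<0$.
- For $d=4$, $e_1=\gamma+e_2-e_3=-\frac1{48}$, and $\lambda S\gtrsim1$.

In both cases $\mathcal E\lesssim\Lambda T^{-1/p_0}$. ∎

### 4.5. Proof of Theorem 1(b) for $d=3,4$

Let $C_*\ge1$ be an exponent of $\log T$ that is valid throughout Proposition 5. For $d=4$ put $J=-C_*$. For $d=3$ choose $J\ge1$ with $J(p_0-2)\ge C_*+1$. Define

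$$\mathsf w(t)=(1+t)^{-1/p_0}\log^{-J}(2+t),\qquad B=\varepsilon+\sup_{t\le t_1}\mathcal N_t(u(t))/\mathsf w(t).$$

The quantity $B$ is continuous in $t_1$, since $u$ is continuous in exponentially weighted $\ell^2$ spaces. It suffices to prove $B\lesssim\varepsilon+B^{p_0}$, uniformly in $t_1$, whenever $B$ is small.

Put $v=P_{\rm lo}u$ and $w=P_{\rm hi}u$. We have $\|u(s)\|_\infty\le\|u(s)\|_{2p}\le B\mathsf w(s)\le1$. Since $\mathsf w^p$ is integrable, (4.1), Lemma 2(i) and Minkowski's inequality give
$$\operatorname{Fl}(w1_{[0,t_1]})\lesssim\varepsilon+\int_0^{t_1}\|u\|_{2p}^p\,ds\lesssim B.$$

By Lemma 3, $|u|\lesssim\varepsilon e^{-|y|/2}$ for $|y|>8(1+s)$. By Proposition 5(i), the source in that region and the terms involving $u_*$ contribute $O(\varepsilon T^{-\beta}\log^{C_*}T)=O(\varepsilon\mathsf w(t))$ to $\mathcal N_t(u(t))$.

Split the remaining source into the dyadic regions $S/2<1+s+|y|\le S$. There $1+s\sim S\le20T$, and
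$$|u|^p\lesssim\mathsf w(S)^{p-p_0}\max(|v|,|w|)^{p_0}.$$

Where $|v|\ge|w|$, apply Proposition 5(ii), using $\|\rho^{1/q}|v|^{p_0}\|_{q'}=\|\rho^\gamma v\|_q^{p_0}$. Elsewhere apply Proposition 5(iii) to $w/(CB\log^{-J}2S)$, restricted to the region. The region contributes at most

$$CB^{p_0}\,T^{-1/p_0}(\log T)^{C_*}\,\mathsf w(S)^{p-p_0}(\log2S)^{-Jp_0}\max\big(1,\log^J2S\big).\tag{4.13}$$

If $d=4$, then $p>p_0$, and (4.13) sums over $S$ to $O(B^{p_0}\mathsf w(t))$.

If $d=3$, the terms with $S\ge T^{1/1000}$ sum to at most
$$CB^{p_0}T^{-1/p_0}(\log T)^{C_*+1-J(p_0-1)}\lesssim B^{p_0}\mathsf w(t).$$
For $S<T^{1/1000}$ we use Proposition 5(i) instead. It gives $\lessapprox B^{p_0}T^{-3/7+1/200}$. This is $O(B^{p_0}\mathsf w(t))$, because $\frac37-\frac1{200}>\sqrt2-1=1/p_0$.

Thus $B\lesssim\varepsilon+B^{p_0}$, and the solution is global. ∎

## 5. Global solutions of the inequality

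For $d\le4$, Theorem 2(b) follows from Theorem 1(b). For $d\ge5$, it suffices to find $v$ with zero Cauchy data such that $\Box v$ is continuous and strictly positive, and $|v|^p\lesssim\Box v$. Indeed, $\varepsilon_1v+\varepsilon u_*$ then solves (I) for $\varepsilon\ll\varepsilon_1\ll1$. Both functions $v$ below are bounded.

### 5.1. The case $d\ge6$, $p>\frac{d-1}{d-3}$

Let $n=1+\frac2{p-1}$, so that $n<d-2$. Put

$$k(t)=\sqrt{1+t^2}-1,\qquad Q=R^2+at^2+|x|^2,\qquad v=kQ^{-n/2}.$$

Taylor's formula gives $-\Delta Q^{-n/2}\ge\big(n(d-2-n)-O(R^{-2})\big)Q^{-n/2-1}$. Since $tk'\le2k$, we also have $v_{tt}=k''Q^{-n/2}+O(akQ^{-n/2-1})$. For small $a>0$ and large $R$,
$$\Box v\ge k''Q^{-n/2}+cv/Q>0.$$
Finally, $k\lesssim Q^{1/2}$ gives $v^{p-1}\lesssim1/Q$, as required.

### 5.2. The case $d=5$, $p\ge9/5$

Fix a positive Schwartz function $\psi$ on $\mathbb R^5$ with $\hat\psi$ supported in the unit ball. Let $v=\mathcal GF$, where $F=\sum F_R$ over dyadic $R\ge2/\lambda_0$ and

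$$F_R(s,y)=R^{1/10}(s+R)^{2/5}\,\eta(s/R^3)\,R^{-5}\int_{S^4}\psi\Big(\frac{y-s\theta}R\Big)d\theta .$$

The series converges in $\ell^2$, locally uniformly in $s$. Put $\tilde\rho=1+s^{1/3}+|s-|y||$. A single term with $\tilde\rho\le R\lesssim\tilde\rho$ gives

$$F\gtrsim\big[\tilde\rho^{-1/2}(s+\tilde\rho)^{-2}\big]^{9/5}.\tag{5.1}$$

By Poisson summation,
$$\hat F_R=R^{1/10}(s+R)^{2/5}\eta(s/R^3)\,\hat\psi(R\xi)\,\widehat{d\theta}(s\xi).$$
Localize smoothly to $|\xi|\sim\lambda\le2/R$. Localize also to $s\lesssim S=1/\lambda$, or to $s\sim S$ for dyadic $S$ with $1/\lambda<S\lesssim R^3$.

Since $\lambda^3S\lesssim1$, the factors $e^{\pm is(\omega-|\xi|)}$ are bounded symbols. By the asymptotics of $\widehat{d\theta}$, each piece therefore has the form

$$\lambda^{-3/2}(\lambda R)^{1/10}(\lambda S)^{-3/5}\,S^{-1}\sum_\pm e^{\pm is\omega}b_\pm(s/S,\xi/\lambda).$$

The $b_\pm$ have bounded derivatives in the second variable, and in both variables when $S>1/\lambda$.

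Each Duhamel integral $S^{-1}\int_0^te^{\pm i(t-s)\omega}e^{\pm is\omega}b_\pm\,ds$ is a sum of terms $e^{\pm it\omega}A(\xi/\lambda)$, with $A$ bounded in $C^N$. This is immediate if the two signs agree or if $S=1/\lambda$. Otherwise it follows from $N$ integrations by parts in $s$.

The coefficients $(\lambda R)^{1/10}(\lambda S)^{-3/5}$ have a bounded sum over $R$ and $S$. Since $t+\lambda^{-1}\sim t+W_\lambda(t)$, Lemma 1 gives

$$|v(t,x)|\lesssim\sum_\lambda(t+W_\lambda)^{-2}W_\lambda^{-1/2}\Big(1+\frac{|t-|x||}{W_\lambda}\Big)^{-N}\lesssim\tilde\rho^{-1/2}(t+\tilde\rho)^{-2}.$$

The last step uses that $W_\lambda\gtrsim1+t^{1/3}$ takes each dyadic size $O(1)$ times. Together with (5.1), this gives $|v|^p\lesssim|v|^{9/5}\lesssim F=\Box v$. Theorem 2 is proved. ∎
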